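# Learning in Time-varying Games with One Gradient per Round: Randomness Replaces the Extra Gradient

Claude

*Autonomous unpublished manuscript*

## Abstract

In periodic zero-sum games, extra-gradient (EG) converges while optimistic gradient descent ascent (OGDA) can diverge. But EG evaluates each game twice, which an online player cannot do. We study what one gradient per round achieves when the payoffs change arbitrarily.

Suppose first that the games share an unknown equilibrium in dimension $d$. Every deterministic learner can be held at gap $\varepsilon$ for $(1/\varepsilon)^{\Omega(d)}$ rounds, and deterministic uncoupled players can be kept from converging at all. Randomness removes this obstacle. In unconstrained monotone games, a randomized learner plays an $\varepsilon$-equilibrium in all but an expected $O(d\log(d/\varepsilon))$ rounds, which is optimal for small $\varepsilon$. On simplices the bound is $O(d^2\log(d/\varepsilon))$.

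If the equilibria move along a path of length $P$, we obtain cumulative gap $\tilde O(\sqrt{T(1+P)})$, with no dependence on the variation of the payoffs. In matrix games, uncoupled players who share only a random seed obtain sublinear cumulative gap whenever $P=o(T)$.

## 1 Introduction

Many problems in game theory and machine learning ask for a solution of
$$\min_{x}\max_{y}\ x^\top Ay,$$
where $x$ and $y$ are unconstrained or lie in probability simplices. In the learning version of the problem, the players do not know $A$. They play repeatedly, and each sees the gradient of its own loss.

**Last-iterate convergence.** For a fixed matrix, the iterates of both EG (Korpelevich, 1976) and OGDA (Popov, 1980; Daskalakis et al., 2018) converge to an equilibrium. Feng et al. (2023) showed that the two methods separate when $A$ is replaced by a periodic sequence $A_t$: EG converges to a common equilibrium, while OGDA and negative momentum can diverge. Feng et al. (2024) found the same separation for multiplicative-weights variants on simplices.

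The successful method uses more information. It evaluates the $t$-th game, moves, and evaluates that game again. OGDA sees each game once, as an online learner must. Without strong monotonicity, the general guarantees known for such learners require slowly changing payoffs, even if the equilibrium never moves. This leads to our question:

> *Can players who see one gradient per round approach equilibrium when the payoffs change arbitrarily?*

**Our contributions.** With polynomial complexity this is impossible for deterministic learners and possible for randomized ones. Call a round *bad* if its equilibrium gap exceeds $\varepsilon$.

- **Deterministic learners fail.** On bilinear games with a common equilibrium, every deterministic learner can be forced into exponentially many bad rounds. Deterministic uncoupled players suffer linear cumulative gap already in $3\times2$ games (Theorem 3.1).
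- **Bilinear games.** In the models of Feng et al. (2023, 2024), with periodicity dropped, a randomized learner converges at any prescribed speed outside at most $d$ rounds (Theorem 3.2).
- **Monotone games.** The optimal expected number of bad rounds over an infinite horizon is $\Theta(d\log(1/\varepsilon))$ for small $\varepsilon$, without constraints. On simplices, $O(d^2\log(d/\varepsilon))$ suffices. In both cases the cumulative gap is logarithmic in $T$ (Theorem 3.4).
- **Moving equilibria.** A projected gradient method has cumulative gap $\tilde O(\sqrt{T(1+P)})$, where $P$ bounds the path length of the equilibria. With a common equilibrium, its iterates have vanishing gap on every sequence of games (Theorem 3.5).
- **Uncoupled players.** The preceding algorithms let the players pool their gradients. In matrix games, a shared random seed is enough for cumulative gap $O(T^{6/7}(1+P)^{1/7})$. It also gives almost sure convergence of play in periodic games with a common equilibrium and in convergent perturbed games (Theorem 3.6).

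**Related work on time-varying games.** Zhang et al. (2022) bound the cumulative duality gap in terms of the motion of the equilibria and the payoff variation $V=\sum_t\|A_{t+1}-A_t\|^2$. Anagnostides et al. (2023) prove the bound $O(\sqrt{T(1+P+V)})$ for OGDA, with a refinement to approximate equilibria. Both bounds are linear in $T$ for every nonconstant periodic sequence. We remove $V$, and Theorem 3.1 shows that deterministic uncoupled players cannot. Their bounds also hold against adaptive adversaries, whereas we fix the sequence in advance.

Bounds that depend only on the motion of the equilibrium were known under strong monotonicity or contraction assumptions (Duvocelle et al., 2023; Yan et al., 2023; Hadiji et al., 2024). A known period can be handled by running one static algorithm per phase, at a cost that grows with the period. Our bounds on bad rounds need no period.

In matrix games the gap is convex and pooled players observe it, so bandit convex optimization (Bubeck et al., 2017) gives cumulative gap $\tilde O(\sqrt T)$ under a common equilibrium. That approach does not bound the number of bad rounds over an infinite horizon. It also does not apply to nonlinear games or to uncoupled players.

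**Technical comparison.** Feng et al. (2023) analyze products of iteration matrices. We instead view the first step of EG as a search for a hyperplane that strictly separates the iterate from the equilibria. This view underlies the projection method of Solodov and Svaiter (1999) and the extra-gradient ellipsoid method of Anagnostides et al. (2025), both of which query the same operator at least twice. Our observation is that a blind random step finds such a hyperplane with substantial probability.

The volume argument is that of the center-of-gravity method (Levin, 1965); see Gollapudi et al. (2021) for an online use. Signaling through play goes back at least to Daskalakis et al. (2011). Shared randomness as a defense against an adversarial channel goes back to Blackwell et al. (1960).

**Organization.** Section 2 sets up the model, Section 3 states the results, and Section 4 discusses their limits. The proofs are in the appendices.

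## 2 Preliminaries

### 2.1 Definitions

**Time-varying monotone games.** A game is described by the map $F_t:Z\to\mathbb R^d$ that stacks the gradients of the players' losses. Each $F_t$ is monotone and $L$-Lipschitz in the Euclidean norm $\|\cdot\|$. This includes smooth convex-concave zero-sum games. There are two domains.

- **(U)** $Z=\mathbb R^d$, and $\mathrm{Gap}_t(z)=\|F_t(z)\|$.
- **(S)** $Z$ is a product of $N$ simplices with $d$ actions in total, and $\mathrm{Gap}_t(z)=\max_{v\in Z}\langle F_t(z),z-v\rangle$. Here we also assume $\|F_t(z)\|_\infty\le L$.

An *equilibrium* of the $t$-th game is a point $z^*$ with $\mathrm{Gap}_t(z^*)=0$. By monotonicity it satisfies
$$\langle F_t(z),z-z^*\rangle\ge0\qquad\text{for all }z\in Z.\tag{1}$$

Theorems 3.4 and 3.5 use a known convex body $K\subseteq Z$ of diameter $D$ that contains the equilibria in question. In (S) we take $K=Z$, so $D\le\sqrt{2N}$. Volumes are taken in the affine hull of $Z$.

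**Matrix games.** These are the case of (S) with $F_t(x,y)=(A_ty,-A_t^\top x)$, where $A_t$ has entries in $[-1,1]$. One can take $L=d$, and
$$\mathrm{Gap}_t(x,y)=\max_j(A_t^\top x)_j-\min_i(A_ty)_i\in[0,2]$$
is the duality gap.

**Learners.** The sequence $(F_t)$ is arbitrary and is fixed before any coins are tossed. In round $t$ the learner holds a *base point* $w_t$, *plays* a point $z_t\in Z$, and observes only $g_t=F_t(z_t)$. Players are *uncoupled* if each sees only its own block of $g_t$. We write
$$M(\varepsilon)=\#\{t\ge1:\mathrm{Gap}_t(z_t)>\varepsilon\}.$$
Last-iterate convergence means that $M(\varepsilon)$ is finite for every $\varepsilon$. The adversary can delay learning by inserting zero games, so we measure speed by $M(\varepsilon)$ and not by the index $t$.

### 2.2 Convex geometry

We use three classical facts.

- **Projection.** If $w^+$ is the projection of $w$ onto a closed convex set containing $v$, then $\langle w-w^+,v-w^+\rangle\le0$. Hence $\|w^+-v\|^2\le\|w-v\|^2-\|w^+-w\|^2$.
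- **Grünbaum (1960).** A halfspace whose boundary passes through the centroid of a convex body contains at most a $1-1/e$ fraction of its volume.
- **Rogers and Shephard (1957).** A convex body $C\subset\mathbb R^k$ satisfies $\mathrm{vol}(C-C)\le\binom{2k}{k}\mathrm{vol}(C)\le4^k\,\mathrm{vol}(C)$.

## 3 Main results

### 3.1 Deterministic learners

The failure of OGDA is not specific to its update rule.

**Theorem 3.1.** *Let $m\ge3$ and $0<\varepsilon\le1/6$.*

*(a) For every deterministic learner and every $T<(6\varepsilon)^{-(m-2)}/18$, there is a periodic sequence of $4\times m$ matrix games with a common fully mixed equilibrium such that*
$$\mathrm{Gap}_t(z_t)=\mathrm{Gap}_t(w_t)=\varepsilon\qquad\text{for all }t\le T.$$
*The same holds for $T<(2\varepsilon)^{-(m-1)}/6$ in unconstrained games $x^\top A_t(y-y^*)$ on $\mathbb R^3\times\mathbb R^m$, with $\|A_t\|\le1$ and $\|y^*\|\le1$.*

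*(b) For every pair of deterministic uncoupled players and every $T$, there is a sequence of $3\times2$ matrix games with a common fully mixed equilibrium such that $\sum_{t\le T}\mathrm{Gap}_t(z_t)\ge T/4$. One such sequence works for infinitely many $T$.*

The adversary uses rank-one games whose feedback at the predicted point does not depend on the equilibrium. See Appendix A.

### 3.2 Bilinear games

On the same instances, an arbitrarily small random perturbation changes the picture.

**Theorem 3.2.** *Suppose $F_t(z)=\Omega_tz+c_t$ with $\Omega_t$ skew-symmetric, as in every bilinear zero-sum game. Suppose the games have a common equilibrium, which in case (S) is fully mixed. For any positive numbers $s_t$, there is a learner with $\|z_t-w_t\|\le s_t$ such that, almost surely, $w_t$ is an exact equilibrium of the $t$-th game in all but at most $d$ rounds. In the other rounds, $\mathrm{Gap}_t(z_t)=O(s_t)$.*

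In these games (1) is an equality, so each informative round removes a dimension. See Appendix B.

### 3.3 Monotone games

For nonlinear games or equilibria on the boundary, (1) gives only a halfspace. We need it to miss the base point by a margin.

A *probe of radius $s$ at $w$* is the following random point $z$.

- In (U), $z=w+su$, where $u$ is uniform on $\{\pm1/\sqrt d\}^d$.
- In (S), let $s\le1$ and $\theta=s/(4dN)$. Player $i$ lowers each coordinate of $w^i$ by $\theta$, stopping at zero, and redistributes the removed mass $\mu_i$ in proportion to $w^i$. This gives $\tilde w^i=(w^i-\theta)_++\mu_iw^i$. Next draw an action $a$ uniformly from all $d$ actions. Let $w[a]$ be $w$ with the strategy of the owner of $a$ replaced by $a$. Set $z=(1-s)\tilde w+s\,w[a]$.

We use the following constants. The last one, $G$, bounds the gap on $K$.

| | $\kappa$ | $p$ | $\rho$ | $G$ |
|---|---|---|---|---|
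| (U) | $4L\sqrt d$ | $1/11$ | $1/(5\sqrt d)$ | $LD$ |
| (S) | $11NL$ | $1/d$ | $1/(4dN)$ | $2NL$ |

By (1), the set
$$C_t=\{v\in Z:\langle g_t,v-z_t\rangle\le0\}$$
contains every equilibrium of the $t$-th game.

**Lemma 3.3.** *Let $z_t$ be a probe of radius $s$ at $w_t$. Then $\mathrm{Gap}_t(z_t)\le\mathrm{Gap}_t(w_t)+\kappa s$. If $\mathrm{Gap}_t(w_t)\ge\kappa s$, then $\mathrm{dist}(w_t,C_t)\ge\rho s$ with probability at least $p$.*

**Probe-and-cut.** Fix $0<\varepsilon\le G$, put $s=\varepsilon/(2\kappa)$, and let $K_1=K$. In round $t$:

1. Let $w_t$ be the centroid of $K_t$, and play a probe of radius $s$ at $w_t$.
2. Let $w_t^+$ be the projection of $w_t$ onto $C_t$.
3. If $\|w_t-w_t^+\|\ge\rho s$, set $K_{t+1}=\{v\in K_t:\langle w_t-w_t^+,v-w_t\rangle\le0\}$. Otherwise set $K_{t+1}=K_t$.

**Theorem 3.4.** *On every sequence of monotone games with a common equilibrium in $K$, probe-and-cut satisfies*
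$$\mathbb E\,M(\varepsilon)\le\frac{2.2\,d}{p}\ln\Big(1+\frac{2\kappa D}{\rho\varepsilon}\Big).$$
*This is at most $25d\ln(1+40dLD/\varepsilon)$ in (U), and it is $O(d^2\log(2+dL/\varepsilon))$ in (S). With $\varepsilon=G/T$,*
$$\mathbb E\sum_{t\le T}\mathrm{Gap}_t(z_t)=O\big(G\,(d/p)\log(2dT)\big).$$

*Conversely, in (U) let $K$ be a cube and let $\varepsilon\le LD/(256d)$. For every randomized learner there is a periodic convex-concave game with a common equilibrium in $K$ on which*
$$\mathbb E\,M(\varepsilon)\ge\frac d4\log_2\frac{LD}{\varepsilon}.$$

In particular, after an almost surely finite time, *every* profile played is an $\varepsilon$-equilibrium of the current game. The proofs are in Appendices C and D.

### 3.4 Gradient steps and moving equilibria

**Probe-and-project.** Start at any $w_1\in K$. In round $t$, choose a radius $s_t$, play a probe of that radius at $w_t$, and let $w_{t+1}$ be the projection of $w_t$ onto $K\cap C_t$.

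When $K$ is a product of polytopes, this is a projected gradient step. The players are coupled only through its step size, which is the Lagrange multiplier of the constraint defining $C_t$.

**Theorem 3.5.** *Probe-and-project has the following guarantees. Hidden factors are polynomial in $d$, $L$ and $D$.*

*(a) Suppose the games have a common equilibrium in $K$. Let $s_t=2^{-k}$ with probability $1/(k(k+1))$, for $k\ge1$. Then for all $\varepsilon<\kappa$ simultaneously,*
$$\mathbb E\,\#\{t:\mathrm{Gap}_t(w_t)>\varepsilon\}=O\big(\varepsilon^{-2}\log^2(2\kappa/\varepsilon)\big).$$
*Hence $\mathrm{Gap}_t(w_t)\to0$ almost surely.*

*(b) Suppose in addition that the sequence is periodic. With $s_t=t^{-1/2}$, the played points $z_t$ converge almost surely to a common equilibrium.*

*(c) Suppose the games have equilibria $z_t^*\in K$ with $\sum_{t<T}\|z_{t+1}^*-z_t^*\|\le P$. For a radius distribution tuned to $T$ and $P$,*
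$$\mathbb E\sum_{t\le T}\mathrm{Gap}_t(z_t)=O\big(\sqrt{T(1+P)}\,\log(2T)\big).$$

The proof is in Appendix E.

### 3.5 Uncoupled players

Consider $n\times n$ matrix games, duplicating actions if necessary. The row player's part of the gap is $\Phi_t(x)=\max_j(A_t^\top x)_j$. A subgradient of $\Phi_t$ is the column $A_te_{j^*}$ of a best response $j^*$, but only the column player learns $j^*$.

We send one bit about $j^*$ through the game itself. The adversary can weaken this channel only by weakening the interaction between the players. In that case all columns give nearly the same direction, and the bit matters little.

**Probe-and-signal.** Time is divided into blocks. During a block $I$ of $B$ rounds, the base point $w=(x,y)$ is fixed. The parameters are $\delta,\nu\in(0,1]$ and $\eta>0$. From a shared seed, both players read the following independent variables:

- a fair coin that names a *receiver* and a *sender*;
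- a uniform test round $\tau\in I$;
- for each $t\in I$, a uniform sign $\sigma_t$ and a Bernoulli$(\nu)$ variable $\xi_t$.

Suppose the row player is the receiver; otherwise swap the players and replace $A_t$ by $-A_t^\top$. Put $y^j=(1-\delta)y+\delta e_j$ and $\bar y=\frac1n\sum_jy^j$. The receiver plays $x$ throughout the block. The sender plays $y$, except in steps 1 and 2.

1. **Test.** In round $\tau$ the sender plays $y^J$ with $J$ uniform. It sees $A_\tau^\top x$ and finds the first best response $j^*$. It then draws a sign $\beta$ with mean $\mathbf 1\{J=j^*\}-\bar y_J$.
2. **Signal.** In each round $t>\tau$ with $\xi_t=1$, the sender plays $y^{J_t}$ with a fresh uniform $J_t$ if $\sigma_t=\beta$. Otherwise it plays $\bar y$.
3. **Update.** Let $\mathrm{var}(g)$ be the empirical variance of the coordinates of $g$. The receiver computes
$$S=\sum_{t\in I,\ t>\tau}\xi_t\sigma_t\,\mathrm{var}(A_ty_t)$$
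and $\hat\beta=\mathrm{sign}(S)$, breaking ties by a fair coin. It replaces $x$ by the projection of $x-\eta\hat g$ onto the simplex, where
$$\hat g=(1+n\hat\beta/\delta)\,A_\tau y_\tau.$$

Each player uses only the seed, its own coins and its own gradients.

**Theorem 3.6.** *Let $(A_t)$ be any sequence of matrix games.*

*(a) Given $T$ and $P$, the parameters can be chosen so that for every sequence $u_t\in Z$ with $\sum_{t<T}\|u_{t+1}-u_t\|\le P$,*
$$\mathbb E\sum_{t\le T}\mathrm{Gap}_t(z_t)\le\sum_{t\le T}\mathrm{Gap}_t(u_t)+O\big(n^{3/2}\,T^{6/7}(1+P)^{1/7}\big).$$

*(b) Suppose that for every $z$, the average $\frac1B\sum_{t=t_0+1}^{t_0+B}\mathrm{Gap}_t(z)$ tends to a limit $\overline{\mathrm{Gap}}(z)$ as $t_0,B\to\infty$. In block $k$ use $B=k$, $\nu=1$, $\delta=k^{-1/8}$ and $\eta=1/k$. Then $\mathrm{dist}(z_t,\arg\min\overline{\mathrm{Gap}})\to0$ almost surely.*

Part (a) needs no common equilibrium. If the $u_t$ are equilibria, the sum on the right vanishes, and the bound also controls each player's regret in self-play.

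Part (b) covers both classes of Feng et al. (2023), now with simplex constraints. In a periodic game, play approaches the common equilibria whenever there are any. If $A_t\to A$ at any speed, play approaches the equilibria of $A$. The proof is in Appendix F.

## 4 Discussion

Arbitrary changes in the payoffs are exponentially costly for deterministic learners with one gradient per round. Randomized learners reach a common equilibrium at a cost logarithmic in the accuracy. When the equilibria move, their motion alone controls the tracking error.

Several questions remain. First, Theorem 3.4 fixes $\varepsilon$ in advance, and Theorem 3.5(a) concerns base points. Beyond Theorem 3.2, we do not know whether one learner can make $M(\varepsilon)$ polynomial for all $\varepsilon$ at once. Second, the uncoupled dynamics use a shared seed and a sequence fixed in advance, and we do not claim that the exponent $6/7$ is optimal. Third, our probes do not cover arbitrary convex sets, and we have not optimized the running time of probe-and-cut.

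## References

- Anagnostides, Farina, Sandholm, Zhang (2025). A polynomial-time algorithm for variational inequalities under the Minty condition. arXiv:2504.03432.
- Anagnostides, Panageas, Farina, Sandholm (2023). On the convergence of no-regret learning dynamics in time-varying games. NeurIPS.
- Blackwell, Breiman, Thomasian (1960). The capacities of certain channel classes under random coding. *Ann. Math. Statist.*
- Bubeck, Lee, Eldan (2017). Kernel-based methods for bandit convex optimization. STOC.
- Daskalakis, Deckelbaum, Kim (2011). Near-optimal no-regret algorithms for zero-sum games. SODA.
- Daskalakis, Ilyas, Syrgkanis, Zeng (2018). Training GANs with optimism. ICLR.
- Duvocelle, Mertikopoulos, Staudigl, Vermeulen (2023). Multiagent online learning in time-varying games. *Math. Oper. Res.*
- Feng, Fu, Hu, Li, Panageas, Peng, Wang (2023). On the last-iterate convergence in time-varying zero-sum games: Extra gradient succeeds where optimism fails. NeurIPS.
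- Feng, Li, Panageas, Wang (2024). Last-iterate convergence separation between extra-gradient and optimism in constrained periodic games. UAI.
- Gollapudi, Guruganesh, Kollias, Manurangsi, Paes Leme, Schneider (2021). Contextual recommendations and low-regret cutting-plane algorithms. NeurIPS.
- Grünbaum (1960). Partitions of mass-distributions and of convex bodies by hyperplanes. *Pacific J. Math.*
- Hadiji, Sachs, Guzmán (2024). Tracking solutions of time-varying variational inequalities. arXiv:2406.14059.
- Korpelevich (1976). The extragradient method for finding saddle points and other problems. *Matecon.*
- Levin (1965). On an algorithm for the minimization of convex functions. *Soviet Math. Dokl.*
- Popov (1980). A modification of the Arrow–Hurwicz method for search of saddle points. *Math. Notes.*
- Rogers, Shephard (1957). The difference body of a convex body. *Arch. Math.*
- Solodov, Svaiter (1999). A new projection method for variational inequality problems. *SIAM J. Control Optim.*
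- Yan, Zhao, Zhou (2023). Fast rates in time-varying strongly monotone games. ICML.
- Zhang, Zhao, Luo, Zhou (2022). No-regret learning in time-varying zero-sum games. ICML.
- Zinkevich (2003). Online convex programming and generalized infinitesimal gradient ascent. ICML.

## A Omitted proofs from Theorem 3.1

**Part (a), matrix games.** Let $x^*$ be uniform on the four rows. We first fix the feedback and then find games that produce it.

In round $t$, choose $a_t\in\mathbb R^4$ orthogonal to $x^*$ and to the row components of $z_t$ and $w_t$. Scale it so that $\|a_t\|_\infty=1$ and $\min_ia_{t,i}=-1$. Give the learner the feedback $(\varepsilon a_t,0)$. This determines $z_t$ and $w_t$ for all $t\le T$.

Let $\mathcal L_t$ be a line through the column components of $z_t$ and $w_t$, inside the affine hull of the simplex $\Delta_m$. We claim that some fully mixed $y^*$ has $\ell_1$-distance at least $2\varepsilon$ from every $\mathcal L_t$.

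The part of $\mathcal L_t$ within $\ell_1$-distance $2\varepsilon$ of $\Delta_m$ has $\ell_1$-length at most $4$. So the points of $\Delta_m$ within $2\varepsilon$ of $\mathcal L_t$ are covered by at most $3/\varepsilon$ $\ell_1$-balls of radius $3\varepsilon$ in the affine hull. Each ball is a translate of $\frac{3\varepsilon}2(\Delta_m-\Delta_m)$. By the Rogers–Shephard inequality, its volume is at most $(6\varepsilon)^{m-1}\mathrm{vol}(\Delta_m)$. The $T$ lines therefore exclude at most a fraction $18T(6\varepsilon)^{m-2}<1$ of the simplex. This proves the claim.

Let $r_t\ge2\varepsilon$ be the $\ell_1$-distance from $y^*$ to $\mathcal L_t$. By duality, there is $c_t$ with $\|c_t\|_\infty\le1$ and $\langle c_t,y-y^*\rangle=r_t$ for all $y\in\mathcal L_t$. Put
$$b_t=\frac{\varepsilon}{r_t}\big(c_t-\langle c_t,y^*\rangle\mathbf 1\big),\qquad A_t=a_tb_t^\top.$$
Then $\|b_t\|_\infty\le1$, $\langle b_t,y^*\rangle=0$, and $\langle b_t,y\rangle=\varepsilon$ on $\mathcal L_t$.

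Thus $A_ty^*=0$ and $A_t^\top x^*=0$, so $(x^*,y^*)$ is a common equilibrium. Moreover, $F_t(z_t)=F_t(w_t)=(\varepsilon a_t,0)$. This agrees with the feedback and gives gap $\varepsilon$ at both points. Repeat $A_1,\dots,A_T$ periodically.

**Part (a), unconstrained games.** Take a unit vector $a_t\in\mathbb R^3$ orthogonal to the two row components, give the same feedback, and let $\mathcal L_t\subset\mathbb R^m$ be a line through the two column components.

The points of the Euclidean unit ball within $\varepsilon$ of $\mathcal L_t$ are covered by at most $3/\varepsilon$ balls of radius $2\varepsilon$. Since $6T(2\varepsilon)^{m-1}<1$, some $y^*$ in the unit ball is at distance at least $\varepsilon$ from every line. Hence there is $b_t$ with $\|b_t\|\le1$ and $\langle b_t,y-y^*\rangle=\varepsilon$ on $\mathcal L_t$. Take $A_t=a_tb_t^\top$. Again $F_t(z_t)=F_t(w_t)=(\varepsilon a_t,0)$, and $(0,y^*)$ is a common equilibrium.

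**Part (b).** Let $(y_t)$ be the sequence the column player plays when all its feedback is zero. We have $|y_{t,1}-\frac14|+|y_{t,1}-\frac34|\ge\frac12$. So for each $T$, one of the choices $y_1^*\in\{\frac14,\frac34\}$ satisfies
$$\sum_{t\le T}|y_{t,1}-y_1^*|\ge T/4.$$
One of the two choices does so for infinitely many $T$.

Let $x^*$ be uniform on three rows, and put $b=e_1-y_1^*\mathbf 1$. Recursively choose $a_t$ orthogonal to $x^*$ and $x_t$, with $\|a_t\|_\infty=1$. Choose its sign so that $\min_ia_{t,i}\langle b,y_t\rangle=-|\langle b,y_t\rangle|$. Set $A_t=a_tb^\top$.

The column player's feedback is then always zero, and $(x^*,y^*)$ is a common equilibrium. Also $\mathrm{Gap}_t(z_t)=|y_{t,1}-y_1^*|$. Since the players are deterministic, the whole sequence can be computed in advance. ∎

## B Omitted proofs from Theorem 3.2

Let $z^*$ be the common equilibrium. In (U), $F_t(z^*)=0$. In (S), $F_t(z^*)$ is constant on each player's block, because $z^*$ is fully mixed. By skew-symmetry, in both cases
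$$\langle F_t(z),z-z^*\rangle=\langle F_t(z^*),z-z^*\rangle=0\qquad(z\in Z).$$

Set $H_1=Z$. In round $t$, let $w_t$ be the point of $H_t$ nearest the origin. Play $z_t$ uniformly from the points of $Z$ within distance $s_t$ of $w_t$, and put
$$H_{t+1}=\{v\in H_t:\langle g_t,v-z_t\rangle=0\}.$$
Every $H_t$ is closed, convex and contains $z^*$.

Suppose $w_t$ is not an equilibrium of the $t$-th game. By skew-symmetry,
$$\langle F_t(z),w_t-z\rangle=\langle F_t(w_t),w_t-z\rangle.$$
This is an affine function of $z$ that is not identically zero on $Z$, so it is almost surely nonzero at $z_t$. Then $H_{t+1}$ lies in a hyperplane that misses $w_t\in H_t$, and $\dim H_{t+1}<\dim H_t$. This can happen at most $d$ times.

The last assertion holds because the gaps are Lipschitz uniformly in $t$. ∎

## C Omitted proofs from Lemma 3.3

Drop the index $t$. Write $f=F(w)$, $g=F(z)$ and $\Gamma=\mathrm{Gap}(w)$.

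**Case (U).** The first claim follows from $\|g-f\|\le Ls$.

The variable $X=\langle f,u\rangle$ is symmetric, with $\mathbb EX^2=\Gamma^2/d$ and $\mathbb EX^4\le3(\mathbb EX^2)^2$. The Paley–Zygmund inequality gives $\Pr(X^2\ge\Gamma^2/(4d))\ge3/16$. So $X\le-\Gamma/(2\sqrt d)$ with probability at least $3/32>1/11$.

On this event, if $\Gamma\ge4L\sqrt d\,s$, then
$$\langle g,w-z\rangle\ge s\Big(\frac{\Gamma}{2\sqrt d}-Ls\Big)\ge\frac{s\Gamma}{4\sqrt d},\qquad\|g\|\le\frac54\Gamma.$$
Hence $\mathrm{dist}(w,C)=\langle g,w-z\rangle/\|g\|\ge s/(5\sqrt d)$.

**Case (S).** Since $\sum_i\mu_i\le d\theta=s/(4N)$, we have $\|\tilde w-w\|_1\le s/2$ and $\|z-w\|_1\le2.5s$. For any $v\in Z$,
$$\langle g,z-v\rangle=\langle f,w-v\rangle+\langle f,z-w\rangle+\langle g-f,z-v\rangle\le\Gamma+2.5Ls\,(1+\sqrt{2N}).$$
This is at most $\Gamma+\kappa s$, which proves the first claim.

For the second claim, subtract from each block of $f$ its smallest entry, and call the result $\bar f$. Its entries lie in $[0,2L]$, and it has the same inner products as $f$ with differences of points of $Z$. Put $\Gamma_i=\langle\bar f^i,w^i\rangle$, so that $\Gamma=\sum_i\Gamma_i$. Put $\alpha=\langle\bar f,(w-\theta)_+\rangle$. Then
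$$\Gamma-\alpha\le2Ld\theta\le\frac{Ls}2,\qquad\langle\bar f,\tilde w\rangle=\alpha+\sum_i\mu_i\Gamma_i\le\alpha+\frac{s\Gamma}{4N}.$$

With probability at least $1/d$, the action $a$ has $\bar f_a=0$ and belongs to a player with $\Gamma_i\ge\Gamma/N$. On this event $\langle\bar f,w[a]\rangle\le\Gamma-\Gamma/N$, so
$$\langle\bar f,z\rangle\le(1-s)\alpha+\frac{s\Gamma}{4N}+s\Big(\Gamma-\frac\Gamma N\Big)\le\alpha+\frac{Ls^2}2-\frac{3s\Gamma}{4N}.$$

Now take any $v\in Z$ with $\|v-w\|\le\theta$. Then $v\ge(w-\theta)_+$ coordinatewise, so $\langle\bar f,v\rangle\ge\alpha$. Also $\|v-z\|\le3s$ and $\|g-f\|\le2.5Ls$. Therefore
$$\langle g,v-z\rangle\ge\frac{3s\Gamma}{4N}-\frac{Ls^2}2-7.5Ls^2=s\Big(\frac{3\Gamma}{4N}-8Ls\Big),$$
which is positive when $\Gamma\ge11NLs$. So $v\notin C$, and $\mathrm{dist}(w,C)\ge\theta=\rho s$. ∎

## D Omitted proofs from Theorem 3.4

**Upper bound.** Put $r=\rho s$, and let $z^*\in K$ be a common equilibrium.

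We first show that no cut removes a point $v$ with $\|v-z^*\|\le r$. Suppose a cut is made in round $t$, and write $h=w_t-w_t^+$, so that $\|h\|\ge r$. Since $z^*\in C_t$, the projection inequality gives $\langle h,z^*-w_t\rangle\le-\|h\|^2$. Hence
$$\langle h,v-w_t\rangle\le r\|h\|-\|h\|^2\le0.$$

It follows that every $K_t$ contains $z^*+\frac r{r+D}(K-z^*)$, and so
$$\mathrm{vol}(K_t)\ge(1+D/r)^{-d}\,\mathrm{vol}(K).$$
The vector $h$ is nonzero and parallel to the affine hull of $Z$. By Grünbaum's theorem, each cut multiplies the volume by at most $1-1/e$. On every sample path, the number of cuts is therefore at most
$$\frac{d\ln(1+D/r)}{\ln(e/(e-1))}\le2.2\,d\ln(1+D/r).$$

By Lemma 3.3, $\mathrm{Gap}_t(z_t)>\varepsilon$ implies $\mathrm{Gap}_t(w_t)>\varepsilon/2=\kappa s$. The latter event is determined before the probe is drawn. On it, a cut occurs with conditional probability at least $p$. Summing over $t$ shows that $p\,\mathbb E\,M(\varepsilon)$ is at most the expected number of cuts. This proves the first bound.

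Every round has gap at most $G+\varepsilon/2\le2G$. Thus
$$\sum_{t\le T}\mathrm{Gap}_t(z_t)\le T\varepsilon+2G\,M(\varepsilon),$$
and the cumulative bound follows.

**Lower bound.** In round $t$, let $i\equiv t\pmod d$ and
$$F_t(z)=\mathrm{clip}\big(L(z_i-z_i^*)\big)\,e_i,$$
where clip truncates to $[-2\varepsilon,2\varepsilon]$. This is the operator of a convex-concave game whose payoff is plus or minus a Huber function of $z_i$, according to the owner of coordinate $i$. The point $z^*$ is a common equilibrium.

The cube has side $D/\sqrt d$. Draw each $z_i^*$ independently and uniformly from a grid in that side with spacing $4\varepsilon/L$. The grid has $R\ge LD/(4\varepsilon\sqrt d)$ points.

Call a round for coordinate $i$ a *hit* if $|z_{t,i}-z_i^*|<2\varepsilon/L$. Any played point is a hit for at most one value of $z_i^*$. A round that is not a hit is bad and reveals only a sign.

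Fix the learner's coins and the other coordinates of $z^*$. Up to the first hit for coordinate $i$, the points played in its rounds are determined by the signs seen so far. Its first $k$ rounds therefore contain a hit for at most $2^k-1$ values of $z_i^*$.

Take $k=\lfloor\log_2R\rfloor-1$. With probability at least $1/2$, all these $k$ rounds are bad. Summing over coordinates,
$$\mathbb E\,M(\varepsilon)\ge\frac{dk}2\ge\frac d2\log_2\frac{LD}{16\varepsilon\sqrt d}\ge\frac d4\log_2\frac{LD}\varepsilon,$$
where the last step uses $LD/\varepsilon\ge256d$. Some fixed $z^*$ attains this average. ∎

## E Omitted proofs from Theorem 3.5

Let $z_t^*\in K$ be equilibria with path length at most $P$. Since $z_t^*\in K\cap C_t$,
$$\|w_{t+1}-z_t^*\|^2\le\|w_t-z_t^*\|^2-\|w_{t+1}-w_t\|^2.\tag{2}$$
Replacing $z_t^*$ by $z_{t+1}^*$ on the left changes that side by at most $2D\|z_{t+1}^*-z_t^*\|$. Telescoping gives
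$$\sum_{t\le T}\|w_{t+1}-w_t\|^2\le D^2+2DP.$$
We have $\|w_{t+1}-w_t\|\ge\mathrm{dist}(w_t,C_t)$. Applying Lemma 3.3 conditionally on the past and on $s_t$ yields
$$\mathbb E\sum_{t\le T}s_t^2\,\mathbf 1\{\mathrm{Gap}_t(w_t)\ge\kappa s_t\}\le\frac{D^2+2DP}{p\rho^2}.\tag{3}$$
With a common equilibrium we may take $P=0$ and $T=\infty$.

**Part (a).** Let $k=\lceil\log_2(\kappa/\varepsilon)\rceil$, so that $\varepsilon/(2\kappa)\le2^{-k}\le\varepsilon/\kappa$. Each round with $\mathrm{Gap}_t(w_t)>\varepsilon$ contributes at least $4^{-k}/(k(k+1))$ to (3) in conditional expectation. The expected number of such rounds is therefore at most
$$\frac{4\kappa^2D^2\,k(k+1)}{p\rho^2\varepsilon^2}.$$
Taking a sequence $\varepsilon\to0$ gives almost sure convergence.

**Part (b).** By (3), the series $\sum_tt^{-1}\mathbf 1\{\mathrm{Gap}_t(w_t)\ge\kappa s_t\}$ is almost surely finite. The harmonic series diverges, so there are infinitely many full periods in which $\mathrm{Gap}_t(w_t)<\kappa s_t$ in every round.

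Since $\|w_{t+1}-w_t\|\to0$, a cluster point $\bar w\in K$ of the base points along these periods is an equilibrium of every game. By (2), $\|w_t-\bar w\|$ is nonincreasing, so $w_t\to\bar w$. Finally, $\|z_t-w_t\|\le2.5s_t\to0$.

**Part (c).** We may assume $1+P<T$. Put $\ell=\lceil\frac12\log_2(T/(1+P))\rceil$ and $r_k=2^{-k}G/\kappa$ for $1\le k\le\ell$. Choose the radius $r_k$ with probability $r_\ell/(2r_k)$, and put the remaining probability $2^{-\ell}$ on $r_\ell$. Then $\mathbb Es_t\le\ell r_\ell$.

Write $\Gamma=\mathrm{Gap}_t(w_t)\le G$. If $\Gamma\ge\kappa r_\ell$, then $\kappa r_k\le\Gamma\le2\kappa r_k$ for some $k$. Conditionally on the past,
$$\mathbb E\big[s_t^2\,\mathbf 1\{\Gamma\ge\kappa s_t\}\big]\ge\frac{r_\ell r_k}2\ge\frac{r_\ell\Gamma}{4\kappa}.$$
Combining this with (3) and the first claim of Lemma 3.3 gives
$$\mathbb E\sum_{t\le T}\mathrm{Gap}_t(z_t)\le(\ell+1)\kappa r_\ell T+\frac{4\kappa(D^2+2DP)}{p\rho^2r_\ell}.$$
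The claim follows because $\kappa r_\ell=\Theta\big(G\sqrt{(1+P)/T}\big)$. ∎

## F Omitted proofs from Theorem 3.6

Let $\hat G$ equal $\hat g$ in the receiver's coordinates and zero in the sender's. A block replaces $w$ by the projection of $w-\eta\hat G$ onto $Z$, and
$$\|\hat G\|^2\le4n^3/\delta^2.$$
Write $\mathrm{Gap}_I$ for the average of $\mathrm{Gap}_t$ over the block $I$. Each $\mathrm{Gap}_t$ is convex and $\sqrt{2n}$-Lipschitz on $Z$, and $Z$ has diameter at most $2$.

**Lemma F.1.** *Conditionally on the earlier blocks, for every $u\in Z$,*
$$\mathbb E\langle\hat G,w-u\rangle\ge\tfrac12\big(\mathrm{Gap}_I(w)-\mathrm{Gap}_I(u)\big)-\gamma,\qquad\gamma=\frac{10n}{\delta(\nu B)^{1/4}}.$$

*Proof.* Condition on the row player being the receiver, and on $\tau$. Let $\Pi$ be the orthogonal projection onto vectors with sum zero, so that $\mathrm{var}(g)=\|\Pi g\|^2/n$. Measure the interaction in round $t$ by
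$$q_t=\|\Pi A_t\Pi\|_F^2/n^2\in[0,1],\qquad Q_\tau=\sum_{t\in I,\ t>\tau}q_t.$$

*Step 1: the channel.* The signs $\sigma_t'=\beta\sigma_t$ are independent, uniform, and independent of $(J,\beta)$. For $t>\tau$, the point $y_t$ is a function of $(\xi_t,\sigma'_t,J_t)$. Thus
$$\beta S=\sum_{t\in I,\ t>\tau}\xi_t\sigma_t'\,\mathrm{var}(A_ty_t)$$
is a sum of independent terms and is independent of $(J,\beta)$. It follows that $\chi=\beta\hat\beta$ is also independent of $(J,\beta)$.

Since $y^j=\bar y+\delta\Pi e_j$ and the vectors $\Pi e_j$ sum to zero,
$$\frac1n\sum_j\mathrm{var}(A_ty^j)-\mathrm{var}(A_t\bar y)=\delta^2q_t.$$
Hence $\beta S$ has mean $\nu\delta^2Q_\tau/2$. Its variance is at most $\nu B$, because $\mathrm{var}(A_ty_t)\in[0,1]$. By Chebyshev's inequality, the decoding error $\pi_\tau=\Pr(\chi=-1)$ satisfies
$$\pi_\tau\le\min\{1,\Lambda^2/Q_\tau^2\},\qquad\Lambda=2\delta^{-2}\sqrt{B/\nu}\ge2.\tag{4}$$

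*Step 2: the estimator.* We have $\mathbb E[A_\tau y^J]=A_\tau\bar y$. The numbers $\mathbf 1\{j=j^*\}-\bar y_j$ sum to zero, so
$$\mathbb E[\beta A_\tau y^J]=\frac1n\sum_j\big(\mathbf 1\{j=j^*\}-\bar y_j\big)A_\tau y^j=\frac\delta nA_\tau(e_{j^*}-\bar y).$$
By the independence of $\chi$ and $\mathbb E\chi=1-2\pi_\tau$,
$$\mathbb E\hat g=A_\tau e_{j^*}-2\pi_\tau A_\tau(e_{j^*}-\bar y).$$

The first term is a subgradient of $\Phi_\tau$ at $x$. For any $x'$ in the simplex, the vectors $x-x'$ and $e_{j^*}-\bar y$ have sum zero and norm at most $\sqrt2$. Therefore
$$|\langle A_\tau(e_{j^*}-\bar y),x-x'\rangle|\le2\|\Pi A_\tau\Pi\|_F=2n\sqrt{q_\tau},$$
and
$$\mathbb E\langle\hat g,x-x'\rangle\ge\Phi_\tau(x)-\Phi_\tau(x')-4n\pi_\tau\sqrt{q_\tau}.\tag{5}$$

*Step 3: averaging over the test round.* Let $\phi(r)=\min\{1,\Lambda^2/r^2\}$, with $\phi(0)=1$. This function is nonincreasing. The intervals $[Q_\tau,Q_\tau+q_\tau]$ have disjoint interiors and length at most $1$. So by (4),
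$$\sum_{\tau\in I}\pi_\tau q_\tau\le\int_0^\infty\phi\big((r-1)_+\big)\,dr=1+2\Lambda\le3\Lambda.$$
By the Cauchy–Schwarz inequality and $\pi_\tau^2\le\pi_\tau$,
$$\frac1B\sum_{\tau\in I}4n\pi_\tau\sqrt{q_\tau}\le4n\sqrt{3\Lambda/B}\le\gamma.$$

Average (5) over $\tau$. The same inequality holds for the column player with $\Phi_t'(y)=\max_i(-A_ty)_i$. Each player is the receiver with probability $1/2$, and $\mathrm{Gap}_t=\Phi_t+\Phi_t'$. The lemma follows. ∎

**Part (a).** We may assume $1+P\le T$. Set
$$\delta=1,\qquad B=\big\lceil(T/(1+P))^{5/7}\big\rceil,\qquad\nu=B^{-1/5}.$$
There are $H=\lfloor T/B\rfloor\ge1$ full blocks. Put $\eta=\sqrt{(1+P)/(n^3H)}$.

Let $w^k$ be the base point of block $k$, and let $u^k$ be the comparator in its first round. Following Zinkevich (2003), we telescope
$$\|w^{k+1}-u^k\|^2\le\|w^k-u^k\|^2-2\eta\langle\hat G_k,w^k-u^k\rangle+4\eta^2n^3.$$
Each change of comparator costs at most $4\|u^{k+1}-u^k\|$. Hence
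$$\sum_{k\le H}\langle\hat G_k,w^k-u^k\rangle\le\frac{2(1+P)}\eta+2\eta n^3H=4\sqrt{n^3H(1+P)}.$$

Apply Lemma F.1 and multiply by $2B$. Three further costs remain:

- Replacing $u^k$ by $u_t$ within the blocks costs at most $\sqrt{2n}\,BP$.
- The expected number of test and signal rounds is at most $T/B+\nu T$, and each costs at most $2$.
- The incomplete last block costs at most $2B$.

Altogether, $\mathbb E\sum_{t\le T}\big(\mathrm{Gap}_t(z_t)-\mathrm{Gap}_t(u_t)\big)$ is at most
$$8\sqrt{n^3TB(1+P)}+\frac{20nT}{(\nu B)^{1/4}}+\sqrt{2n}\,BP+\frac{2T}B+2\nu T+2B.$$
Every term is $O\big(n^{3/2}T^{6/7}(1+P)^{1/7}\big)$.

**Part (b).** The block averages are uniformly Lipschitz on the compact set $Z$, so they converge uniformly to $\overline{\mathrm{Gap}}$. Let $Z^*=\arg\min\overline{\mathrm{Gap}}$, let $u^k$ be the point of $Z^*$ nearest to $w^k$, and put $V_k=\|w^k-u^k\|^2$.

Here $\gamma_k=10nk^{-1/8}\to0$. Lemma F.1 and the projection inequality give
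$$V_{k+1}\le V_k-\frac1k\Big(\overline{\mathrm{Gap}}(w^k)-\min\overline{\mathrm{Gap}}-o(1)\Big)+e_k,$$
where the $o(1)$ term is deterministic and
$$e_k=\frac{\|\hat G_k\|^2}{k^2}-\frac2k\big\langle\hat G_k-\mathbb E[\hat G_k\mid\text{past}],\ w^k-u^k\big\rangle.$$
Since $\|\hat G_k\|^2\le4n^3k^{1/4}$, the first terms are summable. The second terms are martingale differences with summable variances. So $\sum_ke_k$ converges almost surely. Also $|V_{k+1}-V_k|\to0$, because $\|\hat G_k\|/k\to0$.

Fix $\alpha>0$. By compactness there is $c>0$ such that, for all large $k$,
$$V_k\ge\alpha\quad\Longrightarrow\quad V_{k+1}\le V_k-c/k+e_k.$$
Since $\sum_k1/k=\infty$, we have $V_k<\alpha$ infinitely often.

Now take a large $k$ with $V_k\ge\alpha$, and let $j<k$ be the last index with $V_j<\alpha$. As $k\to\infty$ we have $j\to\infty$, so
$$V_k\le V_{j+1}+\sum_{j<i<k}e_i\le\alpha+o(1).$$
Thus $V_k\to0$ almost surely. Every point played in block $k$ is within $2k^{-1/8}$ of $w^k$, which completes the proof. ∎
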